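# Point evaluation in Bergman spaces of Dirichlet series with arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two-sided estimates for point evaluation on the Bailleul–Lefèvre spaces $\mathcal A^p_\mu$, for every admissible measure $\mu$ and every $1\le p<\infty$. For $p\ne2$, the $p$-th power of the norm of evaluation is comparable to the Bergman kernel exactly when $\mu$ is doubling. In general there is a correction factor, governed by a multiplication-table exponent for $p>2$ and by a cube-root law for $p<2$. We also show that for $0<p<2$ the local embedding constant for Dirichlet polynomials of length $N$ is $\exp(\Theta((\log\log N)^{1/3}))$.

## 1. Known and new results

Let $\|f\|_p$ be the $\mathcal H^p$ norm of a Dirichlet polynomial $f(s)=\sum c_mm^{-s}$. Let $\mu$ be a probability measure on $(0,\infty)$ with $0\in\operatorname{supp}\mu$. The space $\mathcal A^p_\mu$ is the completion of the Dirichlet polynomials under
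$$\|f\|_{p,\mu}^p=\int\|f(\cdot+\sigma)\|_p^p\,d\mu(\sigma).$$
Put $\hat\mu(x)=\int e^{-\sigma x}d\mu(\sigma)$. For $\operatorname{Re}s=\frac12+\varepsilon$ with $0<\varepsilon\le1$, put
$$E_p(\varepsilon)=\|\delta_s\|^p_{(\mathcal A^p_\mu)^*},\qquad K(\varepsilon)=E_2(\varepsilon)=\sum_{m\ge1}\frac{m^{-1-2\varepsilon}}{\hat\mu(2\log m)}.$$

### Previous results

Theorem 1 of Bailleul and Lefèvre [1] states that
$$E_p(\varepsilon)^{1/p}\le\inf_{0<\eta<\varepsilon}\frac{\|\zeta(1+2\varepsilon-2\,\cdot)^{1/p}\|_{L^{p'}((0,\eta],\mu)}}{\mu((0,\eta])}.$$
They also proved $E_p\le K$ for even integers $p$. For the power weights $d\mu=c_\alpha\sigma^\alpha e^{-2\sigma}d\sigma$ they obtained $E_p\lesssim\varepsilon^{-2-\alpha}$, with the reverse inequality in some cases. Gómez-Cabello, Lefèvre and Queffélec [9] proved the reverse inequality for all $\alpha>-1$ and $p\ge1$. I know of no earlier matching bounds for general $\mu$ and $p\neq2$.

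A related quantity is the local embedding constant
$$C_p(N)=\sup\Big\{\int_0^1|f(\tfrac12+it)|^pdt:\ f=\sum_{m\le N}c_mm^{-s},\ \|f\|_p\le1\Big\}.$$
It is bounded in $N$ for all $p\ge2$ by the recent theorem of Chen, Fang, Guo, Hou, Shao and Zhou [5]. For $p<2$, the best lower bound I know is $C_p(N)\gtrsim(\log\log N)^{p/4}$, which follows from Harper's theorem [10]; see [5, §1]. Neither result is used below.

### New results

The function $h(x)=e^{-\varepsilon x}/\hat\mu(x)$ is continuous and log-concave on $[0,\infty)$. It tends to $0$ at infinity because $0\in\operatorname{supp}\mu$. Define $H,X,L,R$ by
$$H=\max h,\qquad\{x\ge0:h(x)\ge H/e\}=[X-L,X],\qquad R=X/L\ge1.$$
Throughout, $k=p/2$ and $Q(x)=x\log x-x+1$. For $p>2$ put
$$u=\frac{k-1}{\log k}\in(1,k),\qquad\gamma_p=Q(u)>0.$$
With suitable constants $c_p,C>0$, define
$$
\begin{array}{lll}
\phi_p^-(R)=e^{c_p(\log R)^{1/3}},&\phi_p^+(R)=e^{C(\log R)^{1/3}}&(1\le p<2),\\[1mm]
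\phi_p^-(R)=R^{-\gamma_p}(\log2R)^{-5p},\quad&\phi_p^+(R)=R^{-\gamma_p}&(p>2).
\end{array}
$$

**Theorem 1.** Let $1\le p<\infty$, $p\ne2$. For every $\mu$ and every $0<\varepsilon\le1$, we have $K(\varepsilon)\asymp HL$ and
$$K(\varepsilon)\,\phi_p^-(R)\lesssim E_p(\varepsilon)\lesssim K(\varepsilon)\,\phi_p^+(R).$$
All constants depend only on $p$.

**Corollary 2.** Let $1\le p<\infty$, $p\neq2$, and allow constants to depend on $\mu$. Then $E_p\asymp K$ on $(0,1]$ if and only if $\mu$ is doubling, that is, $\mu((0,2t])\lesssim\mu((0,t])$ for $t>0$. In that case
$$E_p(\varepsilon)\asymp\frac1{\varepsilon\,\mu((0,\varepsilon])}.$$

This contains the known asymptotics for power weights.

**Example.** For $d\mu=\pi^{-1/2}\sigma^{-3/2}e^{-1/\sigma}d\sigma$ we have $\hat\mu(x)=e^{-2\sqrt x}$. Thus $H=e^{1/\varepsilon}$, $L=4\varepsilon^{-3/2}$ and $R\asymp\varepsilon^{-1/2}$. As $\varepsilon\to0$,
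$$E_p(\varepsilon)=e^{1/\varepsilon}\varepsilon^{-3/2}\times\begin{cases}\exp\big(\Theta((\log\frac1\varepsilon)^{1/3})\big),&1\le p<2,\\ \Theta(1),&p=2,\\ \varepsilon^{\gamma_p/2}(\log\frac1\varepsilon)^{O(1)},&p>2.\end{cases}$$

Theorem 1 rests on the following extremal problem. The *spectrum* of $f$ is $\{\log m:c_m\ne0\}$. Let $\Lambda_p(X,L)$ be the supremum of $|f(1/2)|^p/\|f\|_p^p$ over nonzero $f$ with spectrum in $[X-L,X]$.

**Theorem 3.** For $1\le p<\infty$, $p\ne2$, there is $L_0=L_0(p)$ such that for all $X\ge L\ge L_0$,
$$L\,\phi_p^-(X/L)\lesssim\Lambda_p(X,L)\lesssim L\,\phi_p^+(X/L).$$

**Theorem 4.** For every $0<p<2$, we have $\log C_p(N)\asymp(\log\log N)^{1/3}$ as $N\to\infty$.

The power of $\log R$ for $p>2$ and the best constants in the exponentials for $p<2$ are not determined here.

**Related ideas.** The number $\gamma_4=1-\frac{1+\log\log2}{\log2}=0.086\ldots$ is the exponent in the Erdős multiplication table problem [8]. For integers $k>2$, $\gamma_{2k}$ is the exponent for $k$-fold tables [11]. For $p=4$ and bounded $L$, Theorem 3 is essentially the weighted multiplicative energy theorem of de la Bretèche, Munsch and Tenenbaum [4].

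The ballot condition in §5.2 is modelled on Ford's work [8]. The construction in §5.3 was suggested by the $n^{1/3}$ slowdown of branching Brownian motion with decreasing variance, found by Fang and Zeitouni [7]. The dual Euler product in §4.2 goes back to Cole and Gamelin [6] and is also used in [5].

## 2. Tools

Implied constants depend at most on $p$ unless stated otherwise, and $L_0$ is sufficiently large.

**Primes.** The letter $\ell$ denotes a prime, and $\mathcal P(y,y')=\{\ell:y<\log\ell\le y'\}$. We use Mertens' estimates freely:
$$\sum_{\log\ell\le y}\frac{\log\ell}\ell=y+O(1),\qquad\sum_{\log\ell\le y}\frac1\ell=\log y+c_0+O(1/y)\qquad(y\ge\tfrac12).$$
The standard formula $\sum_{\log\ell\le y}\ell^{-1}\cos(t\log\ell)=\log|\zeta(1+1/y+it)|+O(1)$ gives
$$\sum_{\ell\in\mathcal P(y,y')}\frac{\cos(t\log\ell)}\ell=O(1)\qquad(1/y\le|t|\le2).\tag{1}$$

**Bohr lift.** We identify $f$ with $F(z)=\sum c_mz(m)$, where $z(\prod\ell^{\alpha_\ell})=\prod z_\ell^{\alpha_\ell}$. Under $\mathbb E$, the $z_\ell$ are independent and uniform on the unit circle, so $\|f\|_p^p=\mathbb E|F|^p$. Put
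$$a=(\ell^{-1/2})_\ell,\qquad z^t=(z_\ell\ell^{-it})_\ell.$$
The flow $z\mapsto z^t$ preserves Haar measure, and $F(a^t)=f(\frac12+it)$. Iterating the pointwise estimate in $H^p(\mathbb D)$ gives:

**(S)** Substituting points $b_\ell\in\mathbb D$ for some of the variables multiplies $\|F\|_p^p$ by at most $\prod(1-|b_\ell|^2)^{-1}$.

**Multipliers.** The frequency of a character $\prod z_\ell^{\alpha_\ell}$, $\alpha_\ell\in\mathbb Z$, is $x=\sum\alpha_\ell\log\ell$. Let $\Delta(x)=(1-|x|)_+$. Translates and dilates of $\Delta(x)$ and $e^{-|x|}$ are Fourier transforms of measures of total variation $1$. Averaging along the flow shows that they are contractive multipliers on $L^p$ for $p\ge1$.

In particular, if $f$ has spectrum in $[\alpha,\beta]$ and $\tau\in\mathbb R$, then
$$\min(e^{\tau\alpha},e^{\tau\beta})\|f\|_p\le\|f(\cdot-\tau)\|_p\le\max(e^{\tau\alpha},e^{\tau\beta})\|f\|_p.\tag{2}$$
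If the spectrum lies in an interval of length $3L$, Bernstein's inequality gives
$$\sup_t|F(a^t)|^p\lesssim\sup_{t_0}L\int_{t_0}^{t_0+1/L}|F(a^t)|^pdt.\tag{3}$$

**Hypercontractivity.** If $F$ is analytic and homogeneous of degree $d$, and $p\ge2$, then by [12, 2]
$$\|F\|_p^2\le(p/2)^d\|F\|_2^2.\tag{4}$$
Also, linear forms and forms $\sum_{\ell\ne\ell'}c_{\ell\ell'}z_\ell\bar z_{\ell'}$ satisfy $\|\cdot\|_r\lesssim_r\|\cdot\|_2$ for $r<\infty$. This follows from the inequalities of Khintchine and Bonami [3] on inserting independent signs.

## 3. Deduction of Theorem 1 and Corollary 2 from Theorem 3

**Proof of Theorem 1.** Let $I=[X-L,X]$. Since $h(x+y)\ge e^{-\varepsilon y}h(x)$ for $y\geq0$, we have $L\ge1/\varepsilon\ge1$. For the same reason, $h\gtrsim H$ on any fixed enlargement of $I$ to the right. Log-concavity gives
$$h(x)\le He^{-1-\operatorname{dist}(x,I)/L}\qquad(x\notin I).\tag{5}$$
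Summing $K=\sum m^{-1}h(2\log m)$ over intervals of length $L+4$ in $2\log m$ gives $K\asymp HL$.

By vertical invariance, take $s=\frac12+\varepsilon$. Write $g=f(\cdot+\varepsilon)$ and $\tau=\varepsilon-\sigma$. Then $f(s)=g(1/2)$ and $\int e^{\tau x}d\mu=1/h(x)$. If $f$ has spectrum in $[\alpha/p,\beta/p]\subset[0,\infty)$, then (2) gives
$$\omega(\alpha,\beta)\|g\|_p^p\le\|f\|_{p,\mu}^p\le\Big(\frac1{h(\alpha)}+\frac1{h(\beta)}\Big)\|g\|_p^p,\tag{6}$$
where $\omega(\alpha,\beta)=\int\min(e^{\tau\alpha},e^{\tau\beta})\,d\mu$. Taking $[\alpha,\beta]=[X-L,X+pL_0]$ yields the lower bound
$$E_p\gtrsim H\Lambda_p(X/p+L_0,\,L/p+L_0)\gtrsim HL\,\phi_p^-(R).$$

For the upper bound, write $f=\sum_{i\ge0}f_i$ using the multipliers $\Delta(px/L-i)$. Then $\|f_i\|_{p,\mu}\le\|f\|_{p,\mu}$, and (6) applies to $f_i$ with $\alpha=(i-1)_+L$ and $\beta=(i+1)L$. We claim that
$$\omega(\alpha,\beta)\gtrsim e^{|i-R|}/H.\tag{7}$$

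Let $h(x_*)=H$. If $\alpha>X$, then
$$\omega(\alpha,\beta)\ge\int_{\tau\ge0}e^{\tau\alpha}d\mu\ge\frac1{h(\alpha)}-\int_{\tau<0}e^{\tau x_*}d\mu\ge\frac1{h(\alpha)}-\frac1H\ge\frac1{2h(\alpha)},$$
and (5) gives (7). The case $\beta<X-L$ is symmetric.

Otherwise $|i-R|\le2$, and $\alpha,\beta$ lie within $5L/2$ of the midpoint $x_1$ of $I$. The probability measure $d\nu=h(x_1)e^{\tau x_1}d\mu$ satisfies
$$\int e^{|\tau|L/2}d\nu\le\frac{h(x_1)}{h(X)}+\frac{h(x_1)}{h(X-L)}\le2e.$$
Jensen's inequality gives $\omega(\alpha,\beta)\ge H^{-1}\int e^{-5|\tau|L/2}d\nu\ge(2e)^{-5}/H$. This proves (7).

Enlarge the spectral interval of $f_i$ by $L_0$ and apply Theorem 3:
$$|f_i(s)|^p\lesssim HL\,e^{-|i-R|}\phi_p^+(i+1)\|f\|_{p,\mu}^p.$$
Since $\phi_p^+(i+1)\lesssim\phi_p^+(R)(2+|i-R|)^{O(1)}$, summing the $p$-th roots finishes the proof. ∎

**Proof of Corollary 2.** Here constants may depend on $\mu$. By Theorem 1, $E_p\asymp K$ if and only if $R$ is bounded for $0<\varepsilon\le1$.

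Doubling is equivalent to
$$\hat\mu(x/2)\lesssim\hat\mu(x).\tag{8}$$
One direction follows from $\hat\mu(x)=\int_0^\infty e^{-v}\mu((0,v/x])\,dv$. Conversely, combine (8) with $\hat\mu(x)\le\mu((0,A/x])+e^{-A/2}\hat\mu(x/2)$ for a large $A$. This gives $\hat\mu(1/t)\lesssim\mu((0,t])\le e\hat\mu(1/t)$, and hence doubling.

Suppose (8) holds. Then $H/e=h(X)\lesssim e^{-\varepsilon X/2}h(X/2)\le e^{-\varepsilon X/2}H$. So $1/\varepsilon\le L\le X\lesssim1/\varepsilon$. Thus $R$ is bounded and $H=eh(X)\asymp1/\mu((0,\varepsilon])$, which gives the stated formula.

Conversely, suppose $R\le R_0$ for all $\varepsilon$. The function $\varphi=-\hat\mu'/\hat\mu$ decreases strictly to $0$. For large $x$ put
$$x'=\Big(1+\frac1{2R_0}\Big)x,\qquad D=\varphi(x)-\varphi(x'),\qquad\varepsilon=\frac{\varphi(x)+\varphi(x')}2.$$
Then $(\log h)'\ge D/2$ to the left of $x$, and $(\log h)'\le-D/2$ to the right of $x'$. Hence
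$$x\le X\le R_0L\le R_0(x'-x+4/D)=x/2+4R_0/D,$$
so $D\le8R_0/x$. Summing along a geometric progression gives $\varphi(x)\lesssim1/x$ for large $x$, which implies (8). ∎

From now on $X\ge L$ are free parameters and $R=X/L$.

## 4. Upper bounds

### 4.1. A local mean estimate

**Proposition 5.** Let $p>0$ and $X\ge L\ge\frac12$. For every analytic polynomial $F$ in the variables $\mathcal P(L,X)$,
$$L\int_0^{1/L}|F(a^t)|^pdt\le Ce^{C(\log R)^{1/3}}\|F\|_p^p,$$
where $C$ is absolute.

*Proof.* The idea is to restrict the Poisson measure to a thin set on which it still reproduces analytic functions. After enlarging $X$, assume $X=Le^n$ with $n$ a large integer. Put $w=n^{1/3}$ and $\mathcal P_j=\mathcal P(L,Le^j)$. Let $\Omega$ be the set of $\omega\in\mathbb T^{\mathcal P_n}$ such that
$$\Big|\sum_{\mathcal P_j}\ell^{-1/2}\omega_\ell\Big|\le4w\quad\text{and}\quad\Big|\sum_{\mathcal P_j}\ell^{-1}\omega_\ell^2\Big|\le w\qquad(0\le j\le n).$$

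*Step 1: $\mathbb P(\Omega)\ge e^{-O(w)}$.* Split the primes into $O(w)$ consecutive groups, each with $\sum1/\ell\le w^2$. By Kolmogorov's inequality, with probability at least $3/4$ all partial sums of $\ell^{-1/2}\omega_\ell$ within a given group have modulus at most $2w$.

This event is rotation invariant. Conditionally on it and on the earlier groups, with probability at least $1/3$ the group total $U$ makes an angle at most $\pi/3$ with $-S$, where $S$ is the total of the earlier groups. In that case $|S+U|\le\max(|S|,|U|)$.

Hence the first family of conditions holds with probability at least $4^{-O(w)}$. By Hoeffding's inequality, the second family fails with probability at most $4ne^{-w^2/4}$, which is much smaller.

*Step 2: a sub-mean inequality.* Put
$$\Phi(\omega)_\ell=\frac{\omega_\ell+a_\ell}{1+a_\ell\omega_\ell},\qquad P_\ell(z)=\frac{1-a_\ell^2}{|1-a_\ell z_\ell|^2},\qquad V=1_{\Phi(\Omega)}\prod_{\mathcal P_n}P_\ell,$$
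and $V_t(z)=V(z^{-t})$. The homeomorphism $\Phi$ carries Haar measure to the measure with density $\prod P_\ell$.

The function $\lambda\mapsto|F(\Phi(\lambda\omega))|^{p/2}$ is subharmonic on the disc, and $\Omega$ is invariant under $\omega\mapsto\lambda\omega$ for $|\lambda|=1$. Integrate the sub-mean inequality over $\Omega$, and apply the result to $F(z^t)$. This gives
$$\mathbb P(\Omega)\,|F(a^t)|^{p/2}\le\mathbb E\big[|F|^{p/2}V_t\big].\tag{9}$$

*Step 3: correlations.* We have $P_\ell(\Phi(\omega))=|1+a_\ell\omega_\ell|^2/(1-a_\ell^2)$. So for $\omega\in\Omega$,
$$\sum_{\mathcal P_j}\log P_\ell(\Phi(\omega))=\operatorname{Re}\sum_{\mathcal P_j}\Big(\frac{2\omega_\ell}{\sqrt\ell}-\frac{\omega_\ell^2}\ell\Big)+j+O(1)\le j+9w+O(1).$$
Use this to bound the factors of $V$ from $\mathcal P_j$, drop both indicators, and integrate coordinate by coordinate:
$$\mathbb E[VV_t]\lesssim e^{j+9w}\prod_{\mathcal P_n\setminus\mathcal P_j}\Big(1+\frac{2\cos(t\log\ell)}\ell+O(\ell^{-2})\Big).$$
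For $0<|t|\le1/L$ choose $j=\min(n,\lceil\log(1/(L|t|))\rceil)$. By (1),
$$\mathbb E[VV_t]\lesssim e^{9w}\min\big(e^n,1/(L|t|)\big).$$

By Schur's test applied to the Gram kernel $\mathbb E[V_sV_t]=\mathbb E[VV_{t-s}]$, the map $g\mapsto\mathbb E[gV_t]$ from $L^2$ to $L^2([0,1/L],L\,dt)$ has squared norm $O(ne^{9w})$. Take $g=|F|^{p/2}$ and use (9) and Step 1. ∎

### 4.2. A power saving for $p>2$

**Proposition 6.** Let $p>2$, $L\ge L_0$ and $R\ge4$. Let $F$ be an analytic polynomial in the variables $\mathcal P(L,X)$ with spectrum in $[x_0,x_0+3L]$, where $x_0\ge X/2$. Then $|F(a)|^p\lesssim R^{-\gamma_p}\|F\|_p^p$.

*Proof.* We first show that
$$|F(\lambda a)|\lesssim R^{(|\lambda|^2-1)/r}\|F\|_r\qquad(r\in\{2,p\},\ |\lambda|^2\le u).\tag{10}$$
Rotating all variables, assume $\lambda>0$. Put $b_\ell=\lambda a_\ell\le\frac12$ and
$$\Pi=\prod(1-b_\ell^2)^{-1}\asymp R^{\lambda^2},\qquad U=\prod\frac{\sqrt{1-b_\ell^2}}{1-b_\ell z_\ell},\qquad V_\xi=e^{(2i/r)\arg U}|U|^{2-\xi}.$$
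Here $\xi\in\mathbb C$, and $\arg U$ is the sum of the principal arguments of the factors. Since $|U|^2$ is the Poisson kernel at $b$ and $FU^{-2/r}$ is analytic,
$$F(b)\Pi^{-1/r}=\mathbb E\big[F\,\overline{V_{2/r}}\big].$$

Let $T$ be the multiplier $\sum_{i=0}^3\Delta((x-x_0)/L-i)$. It is self-adjoint and fixes $F$. Its symbol lies in $[0,1]$ and is supported in $J=[x_0-L,x_0+4L]\subset[X/4,\infty)$. So (10) will follow from
$$\|TV_{2/r}\|_{r'}\lesssim R^{-1/r}.\tag{11}$$

For $\operatorname{Re}\xi=0$ we have $\|TV_\xi\|_1\le4$.

Now let $\xi=1+iy$ and $B=1+|y|$. Then $V_\xi=\prod v_\ell(z_\ell)$ with $\|v_\ell\|_2=1$. Take independent integer random variables $N_\ell$ with $\mathbb P(N_\ell=j)=|\hat v_\ell(j)|^2$, and put $S=\sum N_\ell\log\ell$. By Parseval,
$$\|TV_\xi\|_2^2\le\mathbb P(S\in J).$$

The function $v_\ell$ is bounded and its angular derivative is $O(Bb_\ell)$. By Taylor's formula it differs by $O(B^2b_\ell^2)$ from a trigonometric polynomial of degree one. Therefore
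$$\mathbb EN_\ell^2\lesssim B^2/\ell,\qquad\mathbb P(|N_\ell|\ge2)\lesssim B^4/\ell^2,\qquad\mathbb E[N_\ell;N_\ell\ge2]\lesssim B^3\ell^{-3/2},$$
the last by Cauchy–Schwarz. By independence,
$$\mathbb P(N_\ell=1,\,S\in J)\le\mathbb P(N_\ell=1)\big(\mathbb P(S+\log\ell\in J)+\mathbb P(N_\ell\ne0)\big).$$
It follows that
$$\frac X4\,\mathbb P(S\in J)\le\sum_\ell\log\ell\;\mathbb E[N_\ell^+;S\in J]\lesssim B^2\,\mathbb E\sum_{\log\ell\in J-S}\frac{\log\ell}\ell+B^4\lesssim B^4L.$$
Thus $\|TV_{1+iy}\|_2\lesssim B^2R^{-1/2}$. Complex interpolation between $L^1$ and $L^2$, applied to $e^{\xi^2}TV_\xi$, gives (11) and hence (10).

By Hadamard's three circles theorem, $\log\max_{|\lambda|^2=e^v}|F(\lambda a)|$ is convex in $v$. Use (10) with $r=2$ at $e^v=u/k<1$, and with $r=p$ at $e^v=u>1$. Recall that $\|F\|_2\le\|F\|_p$.

The two exponents of $R$ are $(u-k)/p$ and $(u-1)/p$. The line joining them has slope $(k-1)/(p\log k)=u/p$. Its value at $v=0$ is $(u-1-u\log u)/p=-\gamma_p/p$. ∎

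### 4.3. The upper bounds in Theorem 3

Let $F$ have spectrum in $[X-L,X]$. Write $m=m_0m_1$, where $m_0$ collects the prime factors with $\log\ell\le L$. For $i\ge0$ put
$$F_i(z)=\sum_mc_m\,\Delta\Big(\frac{\log m_0}L-i\Big)m_0^{-1/2}z(m_1).$$
Then $F(a)=\sum F_i(a)$. Each $F_i$ depends only on $\mathcal P(L,X)$ and has spectrum in $[X-(i+2)L,\,X-(i-1)L]$.

We obtain $F_i$ from $F$ by three operations on the small primes: apply the triangular multiplier, apply the multiplier $m_0^{-1/L}$, and substitute $z_\ell=\ell^{-1/2+1/L}$. By (2) and (S),
$$\|F_i\|_p\lesssim e^{-i}\prod_{\log\ell\le L}(1-\ell^{-1+2/L})^{-1/p}\|F\|_p\lesssim e^{-i}L^{1/p}\|F\|_p.$$

For $p<2$, apply (3) and Proposition 5 to the vertical translates of each $F_i$. For $p>2$, apply Proposition 6 when $i\le R/2-2$; for the remaining $i$, use the bound $|F_i(a)|\lesssim R^{1/p}\|F_i\|_p$ from (S). In both cases, summing over $i$ gives $\Lambda_p(X,L)\lesssim L\phi_p^+(R)$. ∎

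## 5. Lower bounds

### 5.1. Constructing polynomials with narrow spectrum

Fix a smooth positive definite function $\psi$ supported in $[-\frac14,\frac14]$, with $0\le\psi\le\psi(0)=1$. Then $\psi(x/L)=\int e^{-itx}d\kappa(t)$, where $d\kappa=L\rho(Lt)\,dt$ is a probability measure and $\rho$ is a Schwartz function.

Suppose a finite positive measure $\nu$ gives mass at most $A$ to every interval of length $L$. Schur's test for the Gram kernel $\psi((x-y)/L)$ gives
$$\int\Big|\int g(t)e^{-itx}d\kappa(t)\Big|^2d\nu(x)\le A\int|g|^2d\kappa.\tag{12}$$

**Lemma 7.** Let $p\ge1$ and $X\ge L\ge L_0$. Let $G=\sum c_mz(m)\ne0$ depend only on $\mathcal P(L,X/8)$, with $c_m\ge0$ and $\sum c_m<\infty$. Suppose that the terms with $\log m\le X/8$ contribute at least half of $G(a)$. Then
$$\Lambda_p(X,L)\gtrsim L\,\frac{(G(a)^2/R)^k}{\mathbb E\big(\int|G(z^t)|^2d\kappa(t)\big)^k}.$$

*Proof.* Put $x_0=X-L/2$ and
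$$F(z)=\sum_{\ell\in\mathcal P(X/8,X)}\frac{z_\ell}{\sqrt\ell}\sum_m\psi\Big(\frac{\log(\ell m)-x_0}L\Big)c_mz(m).$$
This is a polynomial with spectrum in $[X-3L/4,X-L/4]$.

If $\log m\le X/8$, every prime for which the cutoff is nonzero lies in $\mathcal P(X/8,X)$. By Mertens, the sum of $\psi(\cdots)/\ell$ over these primes is $\gtrsim L/X$. Hence $F(a)\gtrsim G(a)/R$.

The inner sum in $F$ equals $\int G(z^t)e^{itx_0}\ell^{-it}d\kappa(t)$. Condition on the variables of $G$. Apply Khintchine's inequality, and then (12) with $\nu=\sum_{\mathcal P(X/8,X)}\ell^{-1}\delta_{\log\ell}$ and $A\lesssim1/R$. This gives
$$\|F\|_p^p\lesssim R^{-k}\,\mathbb E\Big(\int|G(z^t)|^2d\kappa\Big)^k.$$

It remains to gain the factor $L$. Let
$$Y=\prod_{\log\ell\le L/32}(1-a_\ell z_\ell)^{-2/p}.$$
Then $\|Y\|_p^p\asymp L$ and $Y(a)^p\asymp L^2$. The terms of the series $Y(a)$ are nonnegative. With these terms as weights, the mean of $\log m$ is
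$$\frac2p\sum_{\log\ell\le L/32}\frac{\log\ell}{\ell-1}\le L/8.$$
So the multiplier $\Delta(4x/L)$ turns $Y$ into a polynomial $Y_0$ with spectrum in $[0,L/4]$, $\|Y_0\|_p\le\|Y\|_p$ and $Y_0(a)\ge Y(a)/2$. Since $Y_0$ and $F$ use disjoint variables, $Y_0F$ is the required test function. ∎

Taking $G=1$ proves the lower bounds for bounded $R$. We may therefore assume that $R$ is large.

### 5.2. The case $p>2$

Let $n$ be the largest integer with $8n^3e^n\le R$. Put
$$J=n^2,\qquad\theta=u/k\in(0,1),\qquad d=\lfloor\theta n\rfloor,\qquad k'=\frac k{k-1}.$$
From $u\log k=k-1$ we get
$$\theta\log k=1/k',\qquad kQ(\theta)=\gamma_p.\tag{13}$$
For $1\le j\le J$, let block $j$ be $\mathcal B_j=\mathcal P(n^2Le^{(j-1)/n},\,n^2Le^{j/n})$, and put
$$\eta_j=\sum_{\mathcal B_j}\frac1\ell=\frac1n+O(n^{-2}),\qquad\xi_j=\eta_j^{-1/2}\sum_{\mathcal B_j}\frac{z_\ell}{\sqrt\ell}.$$

Let $\mathcal S$ be the family of $d$-element sets $A\subset\{1,\dots,J\}$ such that $|A\cap[1,j]|\le dj/J$ for all $j$. Every $d$-element set has a cyclic shift in $\mathcal S$: start just after a maximum of $|A\cap[1,j]|-dj/J$. Hence $|\mathcal S|\ge J^{-1}\binom Jd$. Define
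$$G=|\mathcal S|^{-1/2}\sum_{A\in\mathcal S}\prod_{j\in A}\xi_j.$$
Then $\|G\|_2=1$, and all frequencies of $G$ are at most $n^3Le^n\le X/8$. By Stirling's formula,
$$\frac{G(a)^2}R\asymp\frac{|\mathcal S|n^{-d}}R\gtrsim\frac{n^d}{n^2R\,d!}\gtrsim n^{-11/2}R^{-Q(\theta)}.$$
By Lemma 7 and (13), the lower bound $LR^{-\gamma_p}n^{-19p/4}$ will follow once we prove
$$\Big\|\int|G(z^t)|^2d\kappa\Big\|_k\lesssim n^4.\tag{14}$$

Let $D_j$ be the conditional expectation of $|G|^2$ given the first $j$ blocks, and put $M_j=\int D_j(z^t)\,d\kappa$. Then $(M_j)$ is a martingale, $M_0=1$, and $M_J$ is the integral in (14).

*Step 1: the size of $D_j$.* Write $G=\sum_{A\subset(j,J]}G_A\prod_{i\in A}\xi_i$, where $G_A$ depends on the first $j$ blocks. Then $D_j=\sum_A|G_A|^2$. Each nonzero $G_A$ is homogeneous of degree $d-|A|\le dj/J$. By (4) and (13),
$$\|D_j\|_k\le\sum_A\|G_A\|_p^2\le k^{dj/J}\le e^{j/(nk')}.\tag{15}$$

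*Step 2: the increments.* Write $G=G_0+\xi_jG_1$, where $G_0,G_1$ do not involve block $j$. Expanding $|G|^2$ and integrating out the later blocks gives
$$D_j-D_{j-1}=\operatorname{Re}(g_1\xi_j)+g_2(|\xi_j|^2-1).\tag{16}$$
Here $g_1$ and $g_2$ are the conditional expectations of $2\overline{G_0}G_1$ and $|G_1|^2$ given the earlier blocks. Since $D_{j-1}$ is the conditional expectation of $|G_0|^2+|G_1|^2$, we have $|g_1|,|g_2|\le D_{j-1}$.

For $\Xi=\xi_j$ or $\Xi=|\xi_j|^2-1$, consider the operator $Tg=\int g(t)\,\Xi(z^t)\,d\kappa(t)$. It satisfies
$$\|Tg\|_1\le2\|g\|_{L^1(\kappa)},\qquad\|Tg\|_2\lesssim e^{-j/(2n)}\|g\|_{L^2(\kappa)}.\tag{17}$$
The first bound is immediate. For the second, note that the probability measure $\nu_j=\eta_j^{-1}\sum_{\mathcal B_j}\ell^{-1}\delta_{\log\ell}$ gives mass $O(e^{-j/n})$ to every interval of length $L$. So does the convolution of $\nu_j$ with its reflection. Now use (12) and the orthonormality of the $z_\ell$, respectively of the $z_\ell\bar z_{\ell'}$ with $\ell\ne\ell'$.

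*Step 3: summation.* If $1<k\le2$, Riesz–Thorin and (17) give $\|Tg\|_k\lesssim e^{-j/(nk')}\|g\|_{L^k(\kappa)}$. Apply this to (16), conditionally on the earlier blocks, and use (15). We get $\|M_j-M_{j-1}\|_k\lesssim1$, so $\|M_J\|_k\lesssim J$.

If $k>2$, put $\tau=k'/2\in(\frac12,1)$. Hypercontractivity, (17) and Hölder's inequality give
$$\|Tg\|_k\lesssim\|Tg\|_2\lesssim\|g\|_{L^1(\kappa)}^{1-\tau}\big(e^{-j/(nk')}\|g\|_{L^k(\kappa)}\big)^\tau.$$
Apply this conditionally to (16), and then use Hölder's inequality and (15):
$$\|M_j-M_{j-1}\|_k\lesssim\|M_{j-1}\|_k^{1-\tau}\le\|M_J\|_k^{1-\tau}.$$
Summing over $j$ gives $\|M_J\|_k\le1+O(J\|M_J\|_k^{1-\tau})$. Hence $\|M_J\|_k\lesssim J^{1/\tau}\le n^4$, which proves (14). ∎

### 5.3. The case $1\le p<2$

Now $k<1$. Put $n=\lfloor\log(R/64)\rfloor$, $b=(1-k)/2$, and
$$S_j=\sum_{\mathcal P(L,Le^j)}\frac{z_\ell}{\sqrt\ell},\qquad G=\exp\Big(S_n+\frac bn\sum_{j=1}^nS_j\Big).$$
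The coefficients of $G$ are nonnegative. With the terms of $G(a)$ as weights, the mean of $\log m$ is at most $2\sum_{\mathcal P(L,Le^n)}\ell^{-1}\log\ell\le X/16$. By Markov's inequality, Lemma 7 applies.

Put $y_j=\operatorname{Re}S_j-j$. Since $S_j(a)=j+O(1)$,
$$\frac{|G|^2}{G(a)^2}\asymp W:=\exp\Big(2y_n+\frac{2b}n\sum_{j=1}^ny_j\Big).$$
Let $Z=e^nL\int_0^{1/L}W(z^t)\,dt$. Split the $\kappa$-integral in Lemma 7 into intervals of length $1/L$. Subadditivity of $x^k$, invariance under the flow and the rapid decay of $\rho$ give
$$\Lambda_p(X,L)\gtrsim L/\mathbb EZ^k.$$
It remains to prove $\mathbb EZ^k\lesssim e^{-cn^{1/3}}$ for some $c>0$.

*Step 1: the maximum.* Let
$$M=\max\{y_j(z^t)_+:\ 1\le j\le n,\ 0\le t\le1/L\}.$$
Write $e^{S_j}=\sum d_mz(m)$ and $Y=Le^j$. For $m=\prod\ell^{\alpha_\ell}$ we have $d_m^2\le1/(m\prod\alpha_\ell!)$. Therefore
$$\sum_md_m^2\,m^{1/Y}\le\exp\Big(\sum_{\mathcal P(L,Y)}\ell^{-1+1/Y}\Big)\lesssim e^j.$$
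Since $\log^2m\le2Y^2m^{1/Y}$, the function $g(t)=e^{S_j(z^t)}$ satisfies $\mathbb E|g(t)|^2\lesssim e^j$ and $\mathbb E|g'(t)|^2\lesssim L^2e^{3j}$.

On $[0,1/L]$ we have $\sup|g|^2\le L\int|g|^2+2\int|gg'|$, so $\mathbb E\sup|g|^2\lesssim e^{2j}$. Dividing by $e^{2j}$ and summing over $j$ gives
$$\mathbb Ee^{2M}\lesssim n.\tag{18}$$

*Step 2: a small deviation estimate.* Let $\widetilde{\mathbb P}$ have density proportional to $e^{2y_n}$. Under $\widetilde{\mathbb P}$ the $z_\ell$ are independent, with densities bounded above and below by positive absolute constants. We claim that, uniformly in $q\in\mathbb R$,
$$\widetilde{\mathbb E}\exp\Big(-\frac{2b}n\sum_{j=1}^n|y_j-q|\Big)\le e^{-cn^{1/3}}.\tag{19}$$

Put $w=\lceil n^{2/3}\rceil$ and consider a run of indices $j_0<j\le j_0+w$. Given the variables in $\mathcal P(L,Le^{j_0})$, we can write
$$\frac1n\sum_{j_0<j\le j_0+w}(y_j-q)=x+V,\qquad V=\sum_\ell\beta_\ell\big(\operatorname{Re}z_\ell-\widetilde{\mathbb E}\operatorname{Re}z_\ell\big).$$
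Here $x$ is a constant, and $\beta_\ell=(w-i+1)/n$ on $\mathcal P(Le^{j_0+i-1},Le^{j_0+i})$ for $1\le i\le w$.

We have $\sum\beta_\ell^2/\ell\asymp w^3/n^2\asymp1$, where, as in $S_j$, each summand of $V$ carries the weight $\ell^{-1/2}$; explicitly,
$$V=\sum_\ell\frac{\beta_\ell}{\sqrt\ell}\big(\operatorname{Re}z_\ell-\widetilde{\mathbb E}\operatorname{Re}z_\ell\big).$$
With this normalization, $\widetilde{\mathbb E}V=0$, $\widetilde{\mathbb E}V^2\asymp1$ and $\widetilde{\mathbb E}V^4\lesssim1$. The Paley–Zygmund inequality for $(x+V)^2$ gives $\widetilde{\mathbb P}(|x+V|\ge c)\ge c$, uniformly in $x$.

Thus, conditionally on the past, each run contributes a factor at most $1-c'$ to (19). There are $\lfloor n/w\rfloor\asymp n^{1/3}$ disjoint runs, so (19) follows.

*Step 3: conclusion.* If $y_j\le q$ for all $j$, then $\sum y_j=nq-\sum|y_j-q|$. Also $e^n\mathbb Ee^{2y_n}\lesssim1$ by Step 1. Invariance under the flow and (19) therefore give
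$$\mathbb E[Z;M\le q]\le e^n\,\mathbb E\big[W;\max_jy_j\le q\big]\lesssim e^{2bq-cn^{1/3}}.$$
By Hölder's inequality and (18),
$$\mathbb EZ^k\le\sum_{q=1}^\infty\mathbb E[Z;M\le q]^k\,\mathbb P(M\ge q-1)^{1-k}\lesssim ne^{-ckn^{1/3}}\sum_{q=1}^\infty e^{2q(bk-1+k)}.$$
The series converges because $bk<1-k$, and the factor $n$ is absorbed by decreasing $c$. This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

The upper bound is Proposition 5 with $L=\frac12$ and $X=\log N$.

For $1\le p<2$, apply Theorem 3 with $L=L_0$ and $X=\log N$. By (3), a vertical translate of a nearly extremal polynomial shows that
$$C_p(N)\gtrsim\exp\big(c_p(\log\log N)^{1/3}\big).$$
Replacing $f$ by $f^2$ gives $C_p(N^2)\ge C_{2p}(N)$. Iterating this extends the lower bound to $0<p<1$. ∎

## References

1. M. Bailleul and P. Lefèvre, *Some Banach spaces of Dirichlet series*, Studia Math. 226 (2015); arXiv:1311.3845.
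2. F. Bayart, *Hardy spaces of Dirichlet series and their composition operators*, Monatsh. Math. 136 (2002).
3. A. Bonami, *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier 20 (1970).
4. R. de la Bretèche, M. Munsch and G. Tenenbaum, *Small Gál sums and applications*, arXiv:1906.12203.
5. B. Chen, X. Fang, F. Guo, S. Hou, Y. Shao and Q. Zhou, *The local embedding problem for Hardy spaces of Dirichlet series*, arXiv:2609.11560.
6. B. Cole and T. Gamelin, *Representing measures and Hardy spaces for the infinite polydisk algebra*, Proc. London Math. Soc. 53 (1986).
7. M. Fang and O. Zeitouni, *Slowdown for time inhomogeneous branching Brownian motion*, J. Stat. Phys. 149 (2012).
8. K. Ford, *The distribution of integers with a divisor in a given interval*, Ann. of Math. 168 (2008); and *Extremal properties of product sets*, Proc. Steklov Inst. Math. 303 (2018).
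9. C. Gómez-Cabello, P. Lefèvre and H. Queffélec, *Integration type operators and point evaluation on weighted Bergman spaces of Dirichlet series*, arXiv:2402.12523.
10. A. J. Harper, *Moments of random multiplicative functions, I*, Forum Math. Pi 8 (2020).
11. D. Koukoulopoulos, *Localized factorizations of integers*, Proc. London Math. Soc. 101 (2010).
12. F. Weissler, *Logarithmic Sobolev inequalities and hypercontractive estimates on the circle*, J. Funct. Anal. 37 (1980).
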